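# Heat kernels and Green functions of p-adic Schrödinger operators: a necessary and sufficient condition for sharp estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=\mathfrak D^\alpha+V$ on $\mathbb Q_p^n$, where $n\ge1$, $\alpha>0$, and $V$ may be singular, non-radial and of either sign. Normalize the bottom of the spectrum to be zero. We prove that the heat kernel of $H$ is comparable to the free heat kernel times a product of weights if and only if the Dirichlet ground state energy of every ball of radius $r$ is comparable to $r^{-\alpha}$. We identify the weights and give an exact formula for the Green function. For $V=b|x|^{-\alpha}$ we obtain sharp heat kernel bounds for all times and all couplings, including the critical one. We also replace the Green function estimate of Bendikov, Grigor'yan and Molchanov by an explicit identity.

## 1. Introduction

### 1.1. Previous results

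Let $X=\mathbb Q_p^n$, with the maximum norm $|x|$ and Haar measure giving the unit ball mass one. The Taibleson–Vladimirov operator $L=\mathfrak D^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. Its heat kernel is comparable to
$$\rho_t(x,y)=\frac{t}{(t^{1/\alpha}\vee|x-y|)^{n+\alpha}};$$
see [3].

Bendikov, Grigor'yan and Molchanov [1, 2] studied $H=L+b|x|^{-\alpha}$ on $\mathbb Q_p$. All detailed comparisons below refer to the arXiv version [1]. Its main result, Corollary 4.7, is the Green function estimate
$$g(x,y)\asymp |x-y|^{\alpha-1}\left(\frac{|x|}{|y|}\wedge\frac{|y|}{|x|}\right)^{\beta},\qquad n=1,\quad 0<\alpha<1, \tag{1}$$
where $\beta$ is determined by $b$. It is stated for $b$ at or above a critical value $b_*$, but the underlying Theorem 4.5 assumes $b>b_*$. Sun [4] proved the corresponding sharp Hardy inequality and ground state representation on $\mathbb Q_p^n$ for $\alpha<n$.

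On $\mathbb R^d$, sharp heat kernel estimates for the fractional Laplacian with Hardy potential were proved in [5, 6, 7]. On metric measure spaces, Cho, Kim, Song and Vondraček [7] proved that the heat kernel factorizes approximately through survival probabilities for a class of critical potentials. Their condition is a sufficient one, and their potentials must be nonnegative.

We give a necessary and sufficient condition on $\mathbb Q_p^n$, for potentials of either sign.

### 1.2. Setting

Functions are real-valued, and $\|\cdot\|$ is the $L^2$ norm. Put
$$N=p^n,\qquad q=p^\alpha,\qquad \lambda_k=q^{-k},\qquad c_k=\lambda_{k-1}-\lambda_k=(q-1)\lambda_k .$$
A *$k$-ball* is a set $B_k(x)=\{y:|y-x|\le p^k\}$. It has measure $N^k$. Let $P_k$ be the operator of averaging over $k$-balls. Its symbol is $1_{\{|\xi|\le p^{-k}\}}$, so on locally constant compactly supported functions
$$L=\sum_{k\in\mathbb Z}c_k(I-P_k).$$
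For $x\neq y$, define $k(x,y)$ by $|x-y|=p^{k(x,y)}$.

Let $\Omega\subset X$ be an open set whose complement has measure zero. Let $\mathcal D(\Omega)$ be the space of locally constant functions with compact support in $\Omega$. We call $V\in L^1_{\rm loc}(\Omega)$ *admissible* if the form
$$Q(f)=\langle Lf,f\rangle+\int Vf^2,\qquad f\in\mathcal D(\Omega),$$
is bounded below and closable. For $V\in L^2_{\rm loc}(\Omega)$, closability follows from boundedness below by Friedrichs' theorem.

We write $Q$ also for the closure, $\mathcal F$ for its domain, and $H$ for the associated self-adjoint operator. For a ball $B$, put
$$\Lambda(B)=\inf\{Q(f): f\in\mathcal D(\Omega\cap B),\ \|f\|=1\}.$$
Then $\inf\operatorname{spec}H=\inf_B\Lambda(B)$. Adding a constant to $V$ makes this number zero.

A function $u\in L^2_{\rm loc}(X)$ is *$H$-harmonic* if $u1_B\in\operatorname{dom}H$ for every ball $B$, and $H(u1_{B_m(0)})\to0$ in $L^2_{\rm loc}$ as $m\to\infty$.

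Section 2 shows that $e^{-tH}$ always has a kernel $K_t(x,y)\ge0$. The Green function is $g=\int_0^\infty K_t\,dt\in[0,\infty]$. Pointwise relations hold for each $t$ and almost all $x,y$. Constants in $\lesssim$ and $\asymp$ do not depend on points, times, balls or levels $k$.

### 1.3. New results

**Theorem 1.** *Let $V$ be admissible and $\inf\operatorname{spec}H=0$. The following are equivalent.*

**(a)** *There are measurable functions $w_t:X\to(0,\infty)$ such that*
$$K_t(x,y)\asymp w_t(x)\,w_t(y)\,\rho_t(x,y)\qquad\text{for all }t>0 .$$

**(b)** *$\Lambda(B)\asymp(\operatorname{diam}B)^{-\alpha}$ for all balls $B$.*

**(c)** *There is a positive $H$-harmonic function $h$ such that, for all $k$,*
$$P_k(h^2)\lesssim (P_kh)^2,\qquad \sum_{i>k}c_iP_ih\lesssim\lambda_kP_kh .$$

*If these hold, $h$ is unique up to a constant factor, and in (a) one can take*
$$w_t(x)=\frac{h(x)}{P_\ell h(x)}\asymp\int K_t(x,y)\,dy,\qquad p^\ell\le t^{1/\alpha}<p^{\ell+1}. \tag{2}$$
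*Moreover,*
$$g(x,y)\asymp h(x)h(y)\sum_{k\ge k(x,y)}\frac{p^{k(\alpha-n)}}{(P_kh(x))^2}. \tag{3}$$

The proofs of (c)⇔(b)⇒(a) use only $H\ge0$. The next theorem needs none of (a)–(c).

**Theorem 2.** *Let $V$ be admissible and $H\ge0$. There are a positive $h\in L^1_{\rm loc}(X)$ and a constant $\gamma_\infty\ge0$ such that the functions $\gamma_k=\gamma_\infty+\sum_{i>k}c_iP_ih$ are finite and*
$$g(x,y)=h(x)h(y)\sum_{k\ge k(x,y)}\frac{c_kN^{-k}}{\gamma_{k-1}(x)\gamma_k(x)}. \tag{4}$$
*If a positive $H$-harmonic function exists, then it is a multiple of $h$, and $\gamma_\infty=0$.*

To state the result for the Hardy potential, put
$$\nu_s=\frac{1-p^{-n}}{1-p^{-n-s}}\quad(s>-n),\qquad \Theta(s)=\frac{(q-1)\nu_s}{1-p^{s-\alpha}}-q\quad(-n<s<\alpha).$$
We have $(1-p^{-n-s})(1-p^{s-\alpha})=1+p^{-n-\alpha}-p^{-n-s}-p^{s-\alpha}$. Hence $\Theta$ is symmetric about $\beta_*=(\alpha-n)/2$ and increases on $[\beta_*,\alpha)$ from
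$$b_*=-\left(\frac{1-p^{(\alpha-n)/2}}{1-p^{-(\alpha+n)/2}}\right)^2$$
to $+\infty$. For $b\ge b_*$, let $\beta(b)$ be the solution of $\Theta(\beta)=b$ in $[\beta_*,\alpha)$. For $n=1$ and $\alpha<1$, these are the constants of [1].

**Theorem 3.** *Let $n\ge1$, $\alpha>0$, $b\ge b_*$ and $\beta=\beta(b)$. Then $V=b|x|^{-\alpha}$ is admissible on $\Omega=X\setminus\{0\}$, and for all $t>0$,*
$$K_t(x,y)\asymp\left(1\wedge\frac{|x|}{t^{1/\alpha}}\right)^{\beta}\left(1\wedge\frac{|y|}{t^{1/\alpha}}\right)^{\beta}\rho_t(x,y). \tag{5}$$
*If $b=b_*$, then $g\equiv\infty$. If $b>b_*$, then with $R=|x|\vee|y|$,*
$$g(x,y)=G_\beta\,\frac{|x|^\beta|y|^\beta}{R^{\,n-\alpha+2\beta}}+\sum_{|x-y|\le p^k<R}\frac{c_kN^{-k}}{(\lambda_{k-1}+bR^{-\alpha})(\lambda_k+bR^{-\alpha})}, \tag{6}$$
*where*
$$G_\beta=\frac{(p^{\alpha-\beta}-1)(1-p^{\beta-\alpha})}{(q-1)\,\nu_\beta^2\,(1-p^{\alpha-n-2\beta})}.$$

Since $b>-q$, the terms of the finite sum in (6) are comparable to $p^{k(\alpha-n)}$. So (6) contains (1) for $b>b_*$. The theorem also shows that the endpoint $b=b_*$ must be excluded from (1), although (5) remains valid there.

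Condition (b) is easy to check for much larger classes.

**Corollary 4.** *In each of the following cases $V$ is admissible, $\inf\operatorname{spec}H=0$, and (a)–(c), (2), (3) hold.*

1. *$\Omega=X\setminus\{0\}$, and $V$ is measurable with $b_*|x|^{-\alpha}\le V\le C|x|^{-\alpha}$.*
2. *$\alpha<n$, $\Omega=X$, $\int_BV_+\lesssim(\operatorname{diam}B)^{n-\alpha}$ for all balls, and $\int V_-f^2\le\theta\langle Lf,f\rangle$ on $\mathcal D(X)$ for some $\theta<1$.*
3. *$\alpha<n$, $\Omega=X$, and $V=\sum_{i=1}^r b_i|x-x_i|^{-\alpha}$, with distinct poles and $\sum_i\min(b_i,0)>b_*$. In this case*
$$h(x)\asymp(1\vee|x|)^{\beta(b_1+\dots+b_r)}\prod_{i=1}^r(1\wedge|x-x_i|)^{\beta(b_i)}.$$

**Method.** We add the levels of the hierarchy one at a time. Each step is a rank-one perturbation on each ball. For resolvents, this device comes from work on the hierarchical Anderson model [8, 9, 10], and (4) is a continuum, zero-energy relative of the formulas used there. We apply it to semigroups, where all the resulting terms are nonnegative. The form of the estimate in (a) is modelled on [5, 7].

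## 2. Exact formulas and proof of Theorem 2

In Sections 2–5, $V$ is admissible and $H\ge0$.

### 2.1. Truncated operators

Define
$$H_k=H+\sum_{i>k}c_iP_i,\qquad Q_k(f)=Q(f)+\sum_{i>k}c_i\|P_if\|^2 .$$
These are bounded perturbations of $H$ and $Q$, and
$$H\le H_k\le H+\lambda_k,\qquad H_{k-1}=H_k+c_kP_k\ge c_kP_k. \tag{7}$$
For $f\in\mathcal D(\Omega)$,
$$Q_k(f)=\sum_{i\le k}\frac{c_i}{2N^i}\iint_{|x-y|\le p^i}(f(x)-f(y))^2\,dx\,dy+\int(\lambda_k+V)f^2. \tag{8}$$
Thus $Q_k(|f|)\le Q_k(f)$, and the same holds for $Q$. Also $Q_k(f)=Q_k(1_Bf)+Q_k(1_{B^c}f)$ for every $k$-ball $B$. Both properties pass to the closure.

It follows that $e^{-tH_k}$ preserves positivity, by the first Beurling–Deny criterion, and that $H_k$ commutes with multiplication by $1_B$. Moreover, $\mathcal D(\Omega\cap B)$ is form-dense in $1_B\mathcal F$. So any nonzero element of $1_B\mathcal F$ may be used as a test function for $\Lambda(B)$.

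For $x$ in a $k$-ball $B$, set
$$S_k(t,x)=(e^{-tH_k}1_B)(x),\qquad \sigma_k(t,x)=P_kS_k(t,\cdot)(x)=\int e^{-t\tau}\,d\mu_B(\tau).$$
Here $\mu_B$ is the spectral probability measure of $H_k$ for the unit vector $N^{-k/2}1_B$. In particular, $\sigma_k\le1$ and $\sigma_k$ is nonincreasing in $t$. We use jointly measurable versions and often omit $x$.

Duhamel's formula gives
$$e^{-tH_k}-e^{-tH_{k-1}}=c_k\int_0^te^{-sH_{k-1}}P_k\,e^{-(t-s)H_k}\,ds. \tag{9}$$
On $L^2(B)$ we have $P_kf=N^{-k}\langle f,1_B\rangle1_B$. So the operator (9) has the nonnegative kernel $c_kN^{-k}1_{\{|x-y|\le p^k\}}I_k(t,x,y)$, where
$$I_k(t,x,y)=\int_0^tS_{k-1}(s,x)\,S_k(t-s,y)\,ds .$$

As $k\to\infty$, $e^{-tH_k}\to e^{-tH}$ in norm. As $k\to-\infty$, $e^{-tH_k}\to0$ strongly. Indeed, $P_k\to I$ strongly, and by (7),
$$0\le e^{-tH_{k-1}}\le(I+tH_{k-1})^{-1}\le(I+tc_kP_k)^{-1}=I-P_k+\frac{P_k}{1+tc_k}.$$
Summing (9) over $k$ therefore shows that $e^{-tH}$ has the kernel
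$$K_t(x,y)=\sum_{k\ge k(x,y)}c_kN^{-k}I_k(t,x,y). \tag{10}$$
Let $*$ denote convolution in time. Applying (9) to indicators of balls gives
$$S_k=S_{k-1}+c_k\,S_{k-1}*\sigma_k=\sum_{j\le k}c_j\,S_{j-1}*\sigma_j. \tag{11}$$
By (10) and (11), $S_k(t,x)$ increases to $\int K_t(x,y)\,dy$ as $k\to\infty$.

### 2.2. Proof of Theorem 2

Put $\phi_k=\int_0^\infty S_k(t)\,dt$. For a $(k+1)$-ball $B$ and $z>0$, (7) gives
$$\langle(H_k+z)^{-1}1_B,1_B\rangle\le N^{k+1}/c_{k+1}.$$
Letting $z\downarrow0$ shows that $\phi_k\in L^1_{\rm loc}$. If $Y$ is a subset of a $k$-ball with positive measure, then
$$\int_Y\phi_k\ge\int_0^\infty\langle e^{-tH_k}1_Y,1_Y\rangle\,dt>0 .$$
Hence $\phi_k>0$ almost everywhere.

Integrating (11) in time gives
$$\phi_k=\phi_{k-1}\,(1+c_kP_k\phi_k). \tag{12}$$
So for $j<k$, the ratio $\phi_k/\phi_j$ is constant on $(j+1)$-balls. We can therefore define $h$ consistently by
$$h=\phi_m\Big/\int_{B_0(0)}\phi_m\quad\text{on }B_m(0),\qquad m\ge0 .$$
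The function $\gamma_k:=h/\phi_k$ is positive and constant on $(k+1)$-balls. By (12),
$$\gamma_{k-1}=\gamma_k(1+c_kP_k\phi_k)=\gamma_k+c_kP_kh. \tag{13}$$
Thus $\gamma_k$ decreases to a constant $\gamma_\infty\ge0$, and $\gamma_k=\gamma_\infty+\sum_{i>k}c_iP_ih$. Integrating (10) in time gives
$$g(x,y)=\sum_{k\ge k(x,y)}c_kN^{-k}\phi_{k-1}(x)\phi_k(y), \tag{14}$$
which is (4).

Now let $u>0$ be $H$-harmonic. For a $k$-ball $A\subset B=B_m(0)$,
$$H_k(u1_A)=1_AH_k(u1_B)=1_AH(u1_B)+1_A\sum_{i>k}c_iP_i(u1_B).$$
Let $m\to\infty$. We get $H_k(u1_A)=\tilde\gamma1_A$, where $\tilde\gamma$ is the value of $\sum_{i>k}c_iP_iu$ on $A$, which must be finite. Hence on $A$,
$$u-e^{-TH_k}(u1_A)=\tilde\gamma\int_0^TS_k(t)\,dt .$$
The kernel of $H_k$ is trivial, since $c_{k+1}\|P_{k+1}|f|\|^2\le Q_k(|f|)\le Q_k(f)$. Letting $T\to\infty$ therefore gives $u=\tilde\gamma\phi_k$ on $A$.

So $u/h$ is constant on every ball, hence constant. Normalizing $u=h$, we get $\gamma_k=\sum_{i>k}c_iP_ih$, that is, $\gamma_\infty=0$. ∎

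## 3. Equivalence of (b) and (c)

We will use the elementary bound $\|P_if\|^2\le N^{-i}\|f\|_1^2$.

### 3.1. (b) implies (c) and (3)

Suppose that $a\lambda_k\le\Lambda(B)\le a'\lambda_k$ for all $k$ and all $k$-balls $B$, with $a>0$. For $f\in\mathcal D(\Omega)$ we have $Q_k(f)=\sum_BQ_k(1_Bf)\ge\sum_BQ(1_Bf)$. Hence
$$H_k\ge a\lambda_k,\qquad \phi_k1_B=H_k^{-1}1_B,\qquad P_k(\phi_k^2)\le(a\lambda_k)^{-2}. \tag{15}$$

**Lemma 5.** *There is $\delta>0$ such that $\delta\le\lambda_kP_k\phi_k\le1/a$ for all $k$.*

*Proof.* The upper bound follows from (15).

For the lower bound, fix a $k$-ball $B$. Choose $0\le f\in\mathcal D(\Omega\cap B)$ with $\|f\|=1$ and $Q(f)\le2a'\lambda_k$. Fix $m$ with $aq^m\ge4a'$, and let $j=k-m$. Then
$$a\lambda_j\le Q_j(f)\le\tfrac12a\lambda_j+\lambda_jN^{-j}\|f\|_1^2 .$$
So $\|f\|_1^2\ge\frac a2N^{k-m}$. On the other hand, Cauchy–Schwarz gives, on $B$,
$$\|f\|_1^2=\langle f,1_B\rangle^2\le Q_k(f)\,\langle H_k^{-1}1_B,1_B\rangle\le(2a'+1)\lambda_kN^kP_k\phi_k .$$
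Comparing the two bounds proves the lemma. ∎

Lemma 5, the identity $h=\gamma_k\phi_k$ and (13) give
$$\gamma_k\asymp\lambda_kP_kh,\qquad 1+(q-1)\delta\le\frac{\gamma_{k-1}}{\gamma_k}=\frac{\phi_k}{\phi_{k-1}}\le1+\frac{q-1}a. \tag{16}$$
In particular $\gamma_\infty=0$, and the second inequality in (c) holds. The first follows from $P_k(h^2)=\gamma_k^2P_k(\phi_k^2)$, (15) and (16).

For a $k$-ball $B$, we have $h1_B=\gamma_kH_k^{-1}1_B\in\operatorname{dom}H$. On $B$,
$$H(h1_B)=\gamma_k-\sum_{i>k}c_iP_i(h1_B)\in[0,\gamma_k].$$
Since $\gamma_k(0)\to0$ as $k\to\infty$, the function $h$ is $H$-harmonic. This proves (c). Uniqueness is part of Theorem 2, and (3) follows from (4) and (16).

### 3.2. (c) implies (b)

By Theorem 2, we may identify the function in (c) with the $h$ of Section 2, and
$$\gamma_k=\sum_{i>k}c_iP_ih\ge c_{k+1}N^{-1}P_kh .$$
Together with (c), this gives $\gamma_k\asymp\lambda_kP_kh$ and $P_k(\phi_k^2)\lesssim\lambda_k^{-2}$.

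Sum (9) over the levels $j\le k$, integrate in time, and use $\phi_{j-1}\le\phi_j$. For $f\in L^2$ this gives
$$\int_0^\infty\langle e^{-tH_k}f,f\rangle\,dt\le\sum_{j\le k}c_jN^{-j}\sum_{j\text{-balls }A}\Big(\int_A\phi_j|f|\Big)^2\lesssim\sum_{j\le k}\lambda_j^{-1}\|f\|^2\lesssim\lambda_k^{-1}\|f\|^2 .$$
By the spectral theorem, $H_k\ge a_0\lambda_k$ for some $a_0>0$ independent of $k$.

Let $B$ be a $k$-ball and $f\in\mathcal D(\Omega\cap B)$. Then $\|P_if\|^2\le N^{k-i}\|f\|^2$, so
$$Q(f)=Q_{k+m}(f)-\sum_{i>k+m}c_i\|P_if\|^2\ge(a_0-N^{-m})\lambda_{k+m}\|f\|^2 .$$
A fixed large $m$ gives $\Lambda(B)\gtrsim\lambda_k$.

Finally, the proof of Theorem 2 showed that $H_k(h1_B)=\gamma_k1_B$. Therefore, on $B$,
$$\Lambda(B)\le\frac{Q_k(h1_B)}{\|h1_B\|^2}=\frac{\gamma_kP_kh}{P_k(h^2)}\le\frac{\gamma_k}{P_kh}\lesssim\lambda_k .$$
This proves (b). ∎

## 4. (b) implies (a) and (2)

We keep the notation of Section 3.1. The next lemma turns the spectral bound (15) into a pointwise bound.

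**Lemma 6.** *Let $M=\prod_{m\ge1}(1-q^{-m})^{-1}$. Then for every $k$,*
$$\int_0^\infty e^{a\lambda_{k+1}s}S_k(s)\,ds\le M\phi_k .$$

*Proof.* Let $z=a\lambda_{k+1}$. For $j\le k$, put $\psi_j=\int_0^\infty e^{zs}S_j(s)\,ds$. On a $j$-ball $A$ this equals $(H_j-z)^{-1}1_A$. By (11),
$$\psi_j=\psi_{j-1}(1+c_jP_j\psi_j).$$
The measure $\mu_A$ is supported in $[a\lambda_j,\infty)$. So on $A$,
$$P_j\psi_j=\int\frac{d\mu_A(\tau)}{\tau-z}\le\frac1{1-q^{j-k-1}}\int\frac{d\mu_A(\tau)}\tau=\frac{P_j\phi_j}{1-q^{j-k-1}}.$$
With (13), this gives $\gamma_j\psi_j\le(1-q^{j-k-1})^{-1}\gamma_{j-1}\psi_{j-1}$. Iterating,
$$\gamma_k\psi_k\le M\gamma_j\psi_j\qquad\text{for all }j<k .$$
For a $k$-ball $B$ we have $H_j(h1_B)=\gamma_j1_B$, and $\gamma_j$ is constant on $j$-balls. Hence
$$\gamma_j\psi_j1_B=(H_j-z)^{-1}H_j(h1_B)=h1_B+z(H_j-z)^{-1}(h1_B).$$
By (15), this tends to $h1_B$ in $L^2$ as $j\to-\infty$. Thus $\gamma_k\psi_k\le Mh$, as claimed. ∎

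Fix $t>0$, and let $\ell$ be as in (2), so that $1\le t\lambda_\ell<q$. Put $k_*=\ell\vee k(x,y)$. Then
$$t\,c_{k_*}N^{-k_*}\asymp\rho_t(x,y),\qquad \frac{\phi_\ell}{t}\asymp\frac h{P_\ell h}, \tag{17}$$
where the second relation follows from (16).

**Upper bound.** By (15), $\sigma_j(s)\le e^{-a\lambda_js}$. So (11) and Lemma 6 give, for all $k$ and $s>0$,
$$S_k(s)\le M\sum_{j\le k}c_je^{-a\lambda_js}\phi_{j-1}\lesssim\frac{\phi_k}{s}\,e^{-a\lambda_ks/2}. \tag{18}$$
Here we used $\phi_{j-1}\le\phi_k$ and $\sup_{s>0}\sum_{j\in\mathbb Z}\lambda_js\,e^{-a\lambda_js/2}<\infty$.

For $k>\ell$, (11) and $\sigma_j\le1$ give
$$S_k(s)\le S_\ell(s)+\lambda_\ell\int_0^sS_k(u)\,du. \tag{19}$$
Gronwall's inequality then yields $\int_0^tS_k\le e^{\lambda_\ell t}\phi_\ell\le e^q\phi_\ell$.

It follows that for every $k\in\mathbb Z$,
$$\int_0^tS_k(s)\,ds\lesssim\phi_\ell,\qquad S_k(s)\lesssim\frac{\phi_\ell}t\,e^{-a\lambda_kt/4}\quad(t/2\le s\le t). \tag{20}$$
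For $k\le\ell$, this follows from (18) and $\phi_k\le\phi_\ell$. For $k>\ell$, it follows from (19), from (18) at level $\ell$, and from $\lambda_kt<1$.

Split the integral defining $I_k$ at $t/2$, and use $S_{k-1}\le S_k$ and (20). This gives
$$I_k(t,x,y)\lesssim t^{-1}\phi_\ell(x)\phi_\ell(y)\,e^{-a\lambda_kt/4}.$$
Since $c_kN^{-k}=(q-1)(qN)^{-k}$ and $\sum_{m\ge0}(qN)^me^{-aq^m/4}<\infty$, we have
$$\sum_{k\ge k(x,y)}c_kN^{-k}e^{-a\lambda_kt/4}\lesssim c_{k_*}N^{-k_*}.$$
By (10) and (17),
$$K_t(x,y)\lesssim t^{-2}\phi_\ell(x)\phi_\ell(y)\rho_t(x,y).$$

**Lower bound.** For a $j$-ball $A$, Lemma 5 and (15) give
$$\frac\delta{\lambda_j}\le\int\frac{d\mu_A(\tau)}\tau\le\frac{\mu_A([0,2\lambda_j/\delta])}{a\lambda_j}+\frac\delta{2\lambda_j}.$$
Therefore
$$\sigma_j(s)\ge\tfrac12a\delta\,e^{-2\lambda_js/\delta}. \tag{21}$$
Fix $m\ge1$ with $Me^{-aq^m/4}\le\frac12$, and take $j=\ell-m$. By Lemma 6,
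$$\int_{t/4}^\infty S_{j-1}(s)\,ds\le Me^{-a\lambda_jt/4}\phi_{j-1}\le\tfrac12\phi_{j-1}.$$
So $\int_0^{t/4}S_{j-1}\ge\frac12\phi_{j-1}\gtrsim\phi_\ell$, by (16). For $k\ge\ell-1$ and $t/4\le s\le t$, (11) and (21) now give
$$S_k(s)\ge S_j(s)\ge c_j\,\sigma_j(t)\int_0^{t/4}S_{j-1}(u)\,du\gtrsim\frac{\phi_\ell}t. \tag{22}$$
Keep only the term $k=k_*$ in (10), and only the interval $[t/4,3t/4]$ in $I_{k_*}$. By (22) and (17),
$$K_t(x,y)\gtrsim t^{-2}\phi_\ell(x)\phi_\ell(y)\rho_t(x,y).$$

The two bounds and (17) prove (a) with $w_t=h/P_\ell h$. Taking $s=t$ and $k\to\infty$ in (20) and (22) gives the rest of (2). ∎

## 5. (a) implies (b)

Here we use $\inf\operatorname{spec}H=0$, that is, $\|e^{-tH}\|=1$. Fix $k$, and put $t=1/\lambda_k$ and $w=w_t$. The letters $A,B,D$ denote $k$-balls. All constants are independent of $k$.

For $x\in A$ and $y\in B$, we have $\rho_t(x,y)=N^{-k}\kappa(A,B)$, where
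$$\kappa(A,B)=(1\vee p^{-k}|x-y|)^{-n-\alpha}.$$
Note that $\kappa(A,A)=1$, and that for $x\in A$ and $m\ge0$,
$$\sum_{D\not\subset B_{k+m}(x)}\kappa(A,D)\le\sum_{j>m}q^{-j}. \tag{23}$$
Put $\omega_D=N^{-k}\int_Dw^2$.

**Step 1: $\sup_D\omega_D\asymp1$.** For $f=w1_D1_{\{w\le T\}}$, condition (a) gives
$$\|f\|^2\ge\langle e^{-tH}f,f\rangle\gtrsim N^{-k}\|f\|^4 .$$
Letting $T\to\infty$ yields $\omega_D\lesssim1$. Conversely, for $f\in L^2$, Cauchy–Schwarz and (23) give
$$\langle e^{-tH}f,f\rangle\lesssim\sup_D\omega_D\sum_{A,B}\kappa(A,B)\|f1_A\|\,\|f1_B\|\lesssim\sup_D\omega_D\,\|f\|^2 .$$
Since $\|e^{-tH}\|=1$, we get $\sup_D\omega_D\gtrsim1$.

**Step 2: balls with $\omega_D\gtrsim1$ occur near every point.** Let $v=w_{2t}/w_t$, and let $v_A$ be its average over $A$. Insert (a) into
$$K_{2t}(x,y)=\int K_t(x,z)K_t(z,y)\,dz .$$
Divide by $N^{-k}w(x)w(y)$, use $\rho_{2t}\asymp\rho_t$, and average over $A\times B$. The result is
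$$v_Av_B\,\kappa(A,B)\asymp\sum_D\kappa(A,D)\,\omega_D\,\kappa(D,B). \tag{24}$$
Taking $A=B$ shows that $v_B\lesssim1$ for every $B$. Keeping only the term $D=B$ shows that $v_Av_B\gtrsim\omega_B$. By Step 1 we can choose $B$ with $\omega_B\gtrsim1$, so $v_A\gtrsim1$ for every $A$.

Now (24) with $A=B$ gives $\sum_D\kappa(A,D)^2\omega_D\gtrsim1$ for every $A$. By (23) and Step 1, the tail of this sum is uniformly small. So there are $m\ge 0$ and $\varepsilon_0>0$, independent of $k$, such that every $(k+m)$-ball contains a $k$-ball $D$ with $\omega_D\ge\varepsilon_0$. Call such a ball *good*.

**Step 3: the upper bound in (b).** Let $D$ be good. Put $f=w1_D/\|w1_D\|$ and $u=e^{-tH}f$. Then
$$\|u1_D\|\ge\langle u,f\rangle\gtrsim\omega_D\gtrsim1 .$$
The spectral theorem gives $Q(u)\le1/t=\lambda_k$. Hence
$$Q(u1_D)\le Q_k(u1_D)\le Q_k(u)\le2\lambda_k ,$$
and so $\Lambda(D)\lesssim\lambda_k$. Every $(k+m)$-ball $E$ contains a good ball, so $\Lambda(E)\lesssim\lambda_{k+m}$. Since $k$ is arbitrary, this is the required upper bound.

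**Step 4: the lower bound in (b).** Let $0\le f\in\mathcal D(\Omega\cap B)$ with $\|f\|=1$. Since $Q(|f|)\le Q(f)$, it suffices to prove $tQ(f)\gtrsim1$ for such $f$. We may assume $tQ(f)\le\frac12$. With $u=e^{-tH}f$,
$$N^{-k}\langle w,f\rangle^2\asymp\langle u,f\rangle\ge1-tQ(f)\ge\tfrac12 .$$
The $(k+m+1)$-ball containing $B$ contains a good ball $D\neq B$. On $D$, condition (a) gives $u\gtrsim N^{-k}\langle w,f\rangle w$. Therefore
$$\|u1_D\|^2\gtrsim N^{-k}\langle w,f\rangle^2\,\omega_D\gtrsim1 .$$
On the other hand, $f=0$ on $D$, and $(1-e^{-s})^2\le s$ for $s\ge0$. So
$$\|u1_D\|^2\le\|u-f\|^2\le tQ(f).$$
This proves (b) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

The jump kernel of $L$ is
$$J(x-y)=\sum_{i\ge k(x,y)}c_iN^{-i}=\text{const}\cdot|x-y|^{-n-\alpha}.$$
For $s>-n$, summation over spheres gives
$$P_i(|\cdot|^s)(x)=\begin{cases}|x|^s,&p^i<|x|,\\ \nu_s\,p^{is},&p^i\ge|x|.\end{cases} \tag{25}$$
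Let $u=|x|^\beta$. For $|x|=p^k$, it follows that
$$\int(u(x)-u(y))J(x-y)\,dy=\sum_{i\ge k}c_i\big(p^{k\beta}-\nu_\beta p^{i\beta}\big)=-\Theta(\beta)|x|^{\beta-\alpha}=-V(x)u(x). \tag{26}$$

**Nonnegativity.** We use the standard ground state substitution, as in [1, 4, 11]. For $\eta\in\mathcal D(\Omega)$,
$$\big((u\eta)(x)-(u\eta)(y)\big)^2=u(x)u(y)(\eta(x)-\eta(y))^2+(u(x)-u(y))\big((u\eta^2)(x)-(u\eta^2)(y)\big).$$
Integrate against $\frac12J(x-y)$ and use (26). This gives
$$Q(u\eta)=\frac12\iint(\eta(x)-\eta(y))^2u(x)u(y)J(x-y)\,dx\,dy\ge0. \tag{27}$$
Every element of $\mathcal D(\Omega)$ has the form $u\eta$, and $V$ is locally bounded on $\Omega$. So $V$ is admissible, $H\ge0$, and $\mathcal D(\Omega)\subset\operatorname{dom}H$.

**The function $u$ is $H$-harmonic.** Since $2\beta\ge\alpha-n>-n$, we have $u\in L^2_{\rm loc}$. If a ball $B$ does not contain $0$, then $u1_B\in\mathcal D(\Omega)$.

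Let $B=B_k(0)$ and $j<k$. By (27),
$$Q(u1_{B\setminus B_j(0)})\le T_j+T_k,\qquad T_j=\int_{B_j(0)}u\cdot\int_{B_j(0)^c}uJ=\text{const}\cdot p^{j(2\beta+n-\alpha)}.$$
This stays bounded as $j\to-\infty$, also when $\beta=\beta_*$. By lower semicontinuity of the closed form, $u1_B\in\mathcal F$.

For $f\in\mathcal D(\Omega)$, (26) gives $Q(u1_B,f)=\langle u1_B,Hf\rangle=\langle F,f\rangle$, where
$$F(x)=1_B(x)\int_{B^c}uJ-1_{B^c}(x)\,J(x)\int_Bu .$$
Since $F\in L^2$ and $\mathcal D(\Omega)$ is a form core, $u1_B\in\operatorname{dom}H$ and $H(u1_B)=F$. On $B$, $F$ is a fixed multiple of $p^{k(\beta-\alpha)}$, which tends to $0$ as $k\to\infty$. So $u$ is $H$-harmonic.

**The heat kernel.** By (25),
$$P_ku\asymp(|x|\vee p^k)^\beta,\qquad P_k(u^2)\asymp(|x|\vee p^k)^{2\beta}.$$
In particular, $P_iu\lesssim p^{(i-k)\max(\beta,0)}P_ku$ for $i>k$. As $\beta<\alpha$, condition (c) holds with $h=u$. Hence (b) holds, $\inf\operatorname{spec}H=0$, and (a) with the weight (2) is (5).

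**The Green function.** Apply Theorem 2 with $h=u$ and $\gamma_\infty=0$. If $p^k\ge R$, then (25) gives
$$\gamma_k(x)=\frac{(q-1)\nu_\beta\,p^{k(\beta-\alpha)}}{p^{\alpha-\beta}-1},\qquad \gamma_{k-1}(x)=\frac{(q-1)\nu_\beta\,p^{k(\beta-\alpha)}}{1-p^{\beta-\alpha}}.$$
The corresponding terms of (4) form a geometric series with ratio $p^{\alpha-n-2\beta}$. It diverges if $\beta=\beta_*$. Otherwise these terms contribute the first term of (6).

If $|x-y|\le p^k<R$, then $V\equiv bR^{-\alpha}$ on $B_k(x)$. By (8), $\phi_j=(\lambda_j+bR^{-\alpha})^{-1}$ on this ball for $j\le k$. The corresponding terms of (14) give the finite sum in (6). ∎

**Remark 7.** If $\alpha<n$, then
$$\langle L1_{B_j(0)},1_{B_j(0)}\rangle+\int_{B_j(0)}(1+|x|^{-\alpha})\,dx\to0\qquad(j\to-\infty).$$
So the choices $\Omega=X$ and $\Omega=X\setminus\{0\}$ give the same operator. In particular, for $n=1$ it is the operator of [1]. Also, (27) with $b=b_*$ gives Hardy's inequality $|b_*|\int|x|^{-\alpha}f^2\le\langle Lf,f\rangle$ on all of $\mathcal D(X)$.

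## 7. Proof of Corollary 4

In each case we verify (b), which forces $\inf\operatorname{spec}H=0$.

**Case 1.** The potential is locally bounded on $\Omega$, and $\Lambda(B)$ is monotone in $V$. Both bounding potentials satisfy (b), by Section 6. So $V$ is admissible and satisfies (b).

**Case 2.** The form $Q$ is comparable to the closable form $\langle Lf,f\rangle+\int V_+f^2$, so it is closable. For a test function $f$ supported in a $k$-ball $B$,
$$Q(f)\ge(1-\theta)\sum_{i>k}c_i\big(\|f\|^2-\|P_if\|^2\big)\ge(1-\theta)(1-N^{-1})\lambda_k\|f\|^2 .$$
Also $Q(1_B)\le\lambda_kN^k+\int_BV_+\lesssim\lambda_kN^k$. This proves (b).

**Case 3.** By Hardy's inequality at each pole, this is an instance of Case 2. It remains to estimate $h$.

*Away from the poles.* Here $V$ is locally constant. By (8), $h$ is locally constant and positive. So $h\asymp1$ on each compact set that avoids the poles.

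*Near a pole.* On every sufficiently small ball $B_k(x_i)$, we have $V=b_i|x-x_i|^{-\alpha}+d_i$, where the constant $d_i$ does not depend on $k$. By (8), $S_k(t)=e^{-d_it}S_k^{(i)}(t)$ on this ball, where the superscript refers to the potential $b_i|x-x_i|^{-\alpha}$.

Choose a constant $a$ in (15) that works for both potentials, and fix such a $k$ with $|d_i|\le a\lambda_{k+1}$. Lemma 6, applied to the two potentials, gives
$$M^{-1}\phi_k^{(i)}\le\phi_k\le M\phi_k^{(i)}\quad\text{on }B_k(x_i).$$
By Section 6, $h\asymp|x-x_i|^{\beta(b_i)}$ there.

*Near infinity.* Put $b=\sum_ib_i>b_*$, $\beta=\beta(b)$ and $\beta'=\alpha-n-\beta$. Then $-n<\beta'<\beta_*<\beta$. Write $\gamma_k=\gamma_k(0)$ and $W_k=\int_{B_k(0)}h$.

If $p^k>\max_i|x_i|$, then $V=b\lambda_k$ on the sphere $|x|=p^k$. On that sphere,
$$h=\gamma_{k-1}\phi_{k-1}=\frac{\gamma_{k-1}}{(q+b)\lambda_k}.$$
Together with (13), this gives the linear recursion
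$$W_k=W_{k-1}+\frac{N^k-N^{k-1}}{(q+b)\lambda_k}\,\gamma_{k-1},\qquad \gamma_k=\gamma_{k-1}-c_kN^{-k}W_k .$$
Since $\Theta(\beta)=\Theta(\beta')=b$, its two-dimensional solution space has the basis
$$(W_k,\gamma_k)=\Big(\nu_sp^{k(n+s)},\ \frac{(q-1)\nu_s\,p^{k(s-\alpha)}}{p^{\alpha-s}-1}\Big),\qquad s\in\{\beta,\beta'\}.$$
Hence there are constants $C_1,C_2$ such that, for large $|x|$ and $k$,
$$h(x)=C_1|x|^\beta+C_2|x|^{\beta'},\qquad P_kh(0)=C_1\nu_\beta p^{k\beta}+C_2\nu_{\beta'}p^{k\beta'}.$$

Suppose $C_1=0$. Since $\alpha-n-2\beta'>0$, (3) gives $g\equiv\infty$. But $H\ge(1-\theta)L$ and $\alpha<n$, so for the unit ball $B$,
$$\iint_{B\times B}g\le\frac1{1-\theta}\int_{|\xi|\le1}|\xi|^{-\alpha}\,d\xi<\infty .$$
This is a contradiction. Thus $C_1\ne0$, and positivity of $h$ gives $h\asymp|x|^\beta$ near infinity. ∎

## References

1. A. Bendikov, A. Grigor'yan, S. Molchanov, *Hierarchical Schrödinger-type operators: the case of potentials with local singularities*, arXiv:2006.01821.
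2. A. Bendikov, A. Grigor'yan, S. Molchanov, *Hierarchical Schrödinger operators with singular potentials*, Proc. Steklov Inst. Math. 323 (2023), 12–46.
3. A. Bendikov, A. Grigor'yan, C. Pittet, W. Woess, *Isotropic Markov semigroups on ultra-metric spaces*, Russian Math. Surveys 69 (2014), 589–680.
4. Y. Sun, *Sharp Hardy inequalities for the Vladimirov–Taibleson operator on $\mathbb Q_p^n$*, arXiv:2610.04463.
5. K. Bogdan, T. Grzywny, T. Jakubowski, D. Pilarczyk, *Fractional Laplacian with Hardy potential*, Comm. Partial Differential Equations 44 (2019).
6. T. Jakubowski, J. Wang, *Heat kernel estimates of fractional Schrödinger operators with negative Hardy potential*, Potential Anal. 53 (2020).
7. S. Cho, P. Kim, R. Song, Z. Vondraček, *Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings*, J. Math. Pures Appl. 143 (2020); arXiv:1809.01782.
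8. S. Molchanov, *Hierarchical random matrices and operators. Application to Anderson model*, Proc. 6th Lukacs Symposium (1996), 179–194.
9. E. Kritchevski, *Spectral localization in the hierarchical Anderson model*, Proc. Amer. Math. Soc. 135 (2007); arXiv:math-ph/0512073.
10. P. von Soosten, S. Warzel, *Renormalization group analysis of the hierarchical Anderson model*, Ann. Henri Poincaré 18 (2017); arXiv:1608.01602.
11. R. L. Frank, E. H. Lieb, R. Seiringer, *Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators*, J. Amer. Math. Soc. 21 (2008).
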